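\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}

\newcommand{\SDoF}{\mathsf{SDoF}}
\newcommand{\DoF}{\mathsf{DoF}}
\newcommand{\CSIT}{\mathsf{CSIT}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\bm{\delta}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}
\sloppy
\title{On the Secure Degrees-of-freedom of the $K$-user Interference Channel with Delayed CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $K$-user single-antenna interference channel with delayed channel state information at the transmitters ($\CSIT$) is studied under secrecy constraints. With confidential messages and an external eavesdropper, the best known schemes achieve about $\sqrt K/2$ secure degrees of freedom ($\SDoF$). We show that the optimal sum $\SDoF$ is $(1+o(1))K/\ln K$. We then let any $t$ receivers collude with an $N$-antenna eavesdropper whose channel is never known to the transmitters. The sum $\SDoF$ is positive if and only if $t+N<K$, and it is still $(1+o(1))K/\ln K$ when $t+N\le(1-\epsilon)K$. To first order, secrecy against such an adversary is therefore free. For $t=o(K)$, a new upper bound shows that this property holds exactly when $K-t-N$ is of larger order than $K/\ln K$, and it determines the sum $\SDoF$ within a factor $2+o(1)$ for every $N$.
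\end{abstract}

\section{Introduction}

Maddah-Ali and Tse \cite{MAT} showed that a $K$-antenna transmitter with completely delayed $\CSIT$ can offer $K$ receivers a total of $K/H_K$ degrees of freedom ($\DoF$), where $H_K=1+\frac12+\dots+\frac1K$. Their transmitter combines signals that were overheard by different receivers. This is harder in the interference channel, where each transmitter knows only its own symbols. The first schemes for that channel \cite{MJS,AGK,KC} achieve a bounded sum $\DoF$. Castanheira, Silva and Gameiro \cite{CSG} later achieved $\lfloor\sqrt K\rfloor/2$.

Secrecy adds a further difficulty, since the retransmissions that make delayed $\CSIT$ useful are heard by the adversary as well. With instantaneous $\CSIT$, the sum $\SDoF$ of the interference channel with confidential messages and an external eavesdropper is $K(K-1)/(2K-1)$ \cite{XU}. With delayed $\CSIT$, secure schemes were known for the two-user broadcast channel \cite{YKPS}. The closest work to this paper is that of Seif, Tandon and Li \cite{STL}. They treat the $K$-user interference channel with delayed $\CSIT$ and either or both secrecy constraints, and achieve $\frac12(\sqrt K-6)$ $\SDoF$ under both. The upper bound $K/H_K$ follows from \cite{MAT}, and the growth rate of the $\SDoF$ between these two bounds has been open.

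We determine this growth rate, including its leading constant. The same rate is achievable against a much stronger adversary, made up of a coalition of receivers and a multi-antenna eavesdropper that together observe almost $K$ dimensions in every time slot.

The scheme first sends data symbols under cooperative jamming \cite{GN,TY}. Once the channels are known, the slots are sorted into groups such that a \emph{single} vector, the sum of the inputs in a group, accounts for the interference at all $K$ receivers. This vector is then treated as public. The main point is that each data symbol can be hidden by a change of the jamming signals that is invisible to the adversary and also leaves the public vector unchanged. The cost of the jamming then adds to the cost of resolving the interference, instead of multiplying it.

Matching slots by their channel realizations is the idea behind ergodic interference alignment \cite{NGJV}. Kang and Choi \cite{KC} applied it after the fact, with delayed feedback. The use of phases with harmonically decreasing lengths comes from \cite{MAT}.

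\section{System Model}

There are $K\ge2$ single-antenna transmitter--receiver pairs and an eavesdropper with $N\ge0$ antennas. At time $\tau$, the receivers and the eavesdropper observe
\begin{align}
\mathbf y(\tau)&=\bH(\tau)\bx(\tau)+\mathbf n(\tau),\\
\mathbf z(\tau)&=\bE(\tau)\bx(\tau)+\mathbf n_E(\tau),
\end{align}
respectively. Here $x_k(\tau)$ is the input of transmitter $k$, with expected average power at most $P$, and $y_k(\tau)$ is the output of receiver $k$. The noises are independent $\mathcal{CN}(0,1)$. The entries of the $K\times K$ matrix $\bH(\tau)$ and the $N\times K$ matrix $\bE(\tau)$ are i.i.d.\ across links and time. Their law has a bounded density on $\mathbb C$ and a finite second moment (e.g., Rayleigh fading).

Let $\cS$ denote all the channel matrices in a block. The receivers know the matrices $\bH$, and the adversary knows all of $\cS$. The input $x_k(\tau)$ is a function of the message $W_k$, the private randomness of transmitter $k$, and $\bH(1),\dots,\bH(\tau-1)$. The messages are independent and uniform. The transmitters share no randomness and never learn $\bE$.

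Fix $0\le t\le K-1$. For a set $T$ of receivers, let $O_T=(\mathbf y_T^n,\mathbf z^n)$ be their outputs together with those of the eavesdropper. A rate tuple $(R_1,\dots,R_K)$ is achievable if there are codes of length $n\to\infty$ with which each receiver decodes its message with vanishing error probability, and
\begin{equation}\label{eq:sec}
\tfrac1n I(W_{T^c};O_T\mid W_T,\cS)\to0\quad\text{whenever }|T|\le t .
\end{equation}
The sum $\SDoF$ is
\[
\SDoF(K,t,N)=\limsup_{P\to\infty}\ \sup\frac{R_1+\dots+R_K}{\log P},
\]
where the supremum is over achievable tuples. Confidential messages correspond to $(t,N)=(1,0)$, and an external eavesdropper to $(t,N)=(0,1)$. The case $(t,N)=(1,1)$ implies both constraints.

\section{Main Results}

\begin{Theo}\label{thm1}
For $K\ge4$, the sum $\SDoF$ with delayed $\CSIT$ and confidential messages, an external single-antenna eavesdropper, or both, satisfies
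\begin{equation}
\frac{K}{H_{K-1}+5}\le\SDoF\le\frac{K}{H_K}.
\end{equation}
In particular, it equals $(1+o(1))K/\ln K$.
\end{Theo}

\begin{Theo}\label{thm2}
If $D=K-t-N\ge1$, then
\begin{equation}
\SDoF(K,t,N)\ge\frac{K}{H_{K-1}+1+2\lceil K/D\rceil}.
\end{equation}
\end{Theo}

\begin{Theo}\label{thm3}
If $D=K-t-N\ge1$, then
\begin{equation}
\SDoF(K,t,N)\le\frac{K}{H_K+\left(1-\frac tK\right)\left(\frac KD-1\right)}.
\end{equation}
If $t+N\ge K$, then $\SDoF(K,t,N)=0$.
\end{Theo}

Theorem~\ref{thm1} follows from Theorem~\ref{thm2} with $t=N=1$, where $\lceil K/D\rceil=2$, and from Theorem~\ref{thm3} with $t=N=0$. For $K=100$ it gives more than $9.8$ $\SDoF$, while $\frac12(\sqrt K-6)=2$. Comparing the two denominators gives the following.

\begin{Cor}\label{cor}
Let $K\to\infty$, with $t$ and $N$ depending on $K$.
\begin{enumerate}
\item If $t+N\le(1-\epsilon)K$ for a fixed $\epsilon>0$, then $\SDoF=K/(\ln K+O(1))$.
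\item If $D\ln K/K\to\infty$, then $\SDoF=(1+o(1))K/\ln K$. For $t=o(K)$, this condition is also necessary.
\item If $t=o(K)$ and $D\ge1$, then
\[
\ln K+\frac KD\le\frac{(1+o(1))K}{\SDoF}\le(1+o(1))\Big(\ln K+\frac{2K}{D}\Big).
\]
\end{enumerate}
\end{Cor}

We prove Theorem~\ref{thm2} in Section~\ref{sec:ach} and Theorem~\ref{thm3} in Section~\ref{sec:conv}.

\section{Achievability Proofs}\label{sec:ach}

It helps to recall the principle of \cite{KC}, ignoring noise. Suppose that $\bx$ and $\bx'$ were sent over matrices $\bG+\bm\Gamma$ and $\bG$, where $\bm\Gamma$ is diagonal. The difference of the outputs is $\bG(\bx-\bx')+\bm\Gamma\bx$. Receiver $k$ can therefore recover $x_k$ once it learns the $k$th entry of $\bG(\bx-\bx')$. In \cite{KC} the entries of $\bx-\bx'$ are broadcast one at a time, which takes $K$ slots. Our scheme needs a faster way to deliver such a product, and a way to keep the data secret when the vector being multiplied is exposed.

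We use the following conventions. Fix a small $\varepsilon>0$. Call a slot \emph{usable} if all entries of $\bH$ have magnitude in $[1/\Delta,\Delta]$. Choose $\Delta$ so that this has probability $q\ge1-\varepsilon$. Partition the annulus $1/\Delta\le|h|\le\Delta$ into finitely many cells of diameter at most $P^{-1/2}$, and quantize each entry to a fixed point of its cell. In a usable slot, the quantized matrix $\hat\bH$ has i.i.d.\ entries. Let $\mu$ be the law of one entry and $\nu$ the law of $\hat\bH$.

Constants in $O(\cdot)$ may depend on $K$, $N$, $\varepsilon$ and the fading law, but not on $P$ or on the block parameter $M$. We let $M\to\infty$ first, with $P$ fixed. Random terms written $o(M)$ are $o(M)$ in probability. All inputs will have second moment $O(P)$ given $\cS$. This suffices, since a constant factor in power does not affect the $\SDoF$. In a usable slot we then have
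\begin{equation}\label{eq:quant}
\mathbf y=\hat\bH\bx+\text{error},
\end{equation}
where the error, which includes the noise, has second moment $O(1)$ given $\cS$. A sum of $O(1)$ such errors with bounded coefficients is again of this kind, whether or not they are independent.

\subsection{Delivering a Matrix--Vector Product}

A \emph{task} consists of a vector $\bb\in\mathbb C^K$, whose $j$th entry is known to transmitter $j$, and a quantized matrix $\bG$ known to all. The task is \emph{completed} if every receiver $k$ obtains $(\bG\bb)_k$ with mean square error $O(1)$ given $\cS$.

\begin{Lem}\label{lem:deliver}
Suppose that for each $\bG$ there are $qM\nu(\bG)+o(M)$ tasks with matrix $\bG$, and that the vectors have second moments $O(P)$ given $\cS$. Then all but $o(M)$ tasks can be completed in
\[
M(1+H_{K-1})+o(M)
\]
slots. The inputs depend only on the task vectors and on past matrices $\bH$. The set of completed tasks depends only on the matrices $\bH$.
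\end{Lem}

\textit{Proof:} A task of \emph{level} $m$ has a vector $\bb$ and an ordered list $f$ of $m$ quantized matrices. Receiver $k$ wants $(\bF\bb)_k$ for every $\bF$ in the list. We show by induction that at level $m$ there are
\begin{equation}\label{eq:profile}
\frac{qM}{m}\,\nu^{\otimes m}(f)+o(M)
\end{equation}
tasks with list $f$. This holds for $m=1$. For $m<K$ we proceed as follows.

\noindent$\bullet$ \textit{Transmission.} For each task, the transmitters send $\bb$ simultaneously, repeating it until a usable slot occurs. This takes $M/m+o(M)$ slots in total. Let $\bF$ be the quantized matrix of the usable slot. By \eqref{eq:quant}, receiver $k$ has \emph{observed} $(\bF\bb)_k$. Define the extended list of the task to be $\bF$ followed by its wanted list. The matrices $\bF$ are i.i.d.\ with law $\nu$, independently of the lists. So each extended list $g$ occurs $\frac{qM}m\nu^{\otimes(m+1)}(g)+o(M)$ times.

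\noindent$\bullet$ \textit{Matching.} For each $g=(\bF_0,\dots,\bF_m)$, form
\[
\frac{qM}{m(m+1)}\,\nu^{\otimes(m+1)}(g)+o(M)
\]
bundles of $m+1$ tasks. The $i$th task in such a bundle, $0\le i\le m$, has as its extended list the cyclic shift of $g$ that starts at $\bF_i$. Cyclic shifts preserve $\nu^{\otimes(m+1)}$. Hence the number of tasks required with any given extended list equals the number available, up to $o(M)$. Drop the $o(M)$ tasks left over.

\noindent$\bullet$ \textit{Reduction.} Let $\bb_0,\dots,\bb_m$ be the vectors of a bundle. Replace them by $m$ tasks of level $m+1$, with vectors $\bb_i-\bb_0$ for $1\le i\le m$ and with list $g$. Each transmitter can form its own entries of these vectors. This gives \eqref{eq:profile} at level $m+1$. Completing the new tasks completes the old ones, because
\[
\bF_j\bb_i=\bF_j\bb_j+\bF_j(\bb_i-\bb_0)-\bF_j(\bb_j-\bb_0)
\]
and the first term on the right was observed.

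At level $K$, the entries of each vector are sent one at a time in usable slots. Every receiver then knows the whole vector with error $O(1)$. There are $qM/K+o(M)$ such tasks, so this takes $M+o(M)$ slots. The total length is $M(H_{K-1}+1)+o(M)$.

There are $K$ levels and each bundle has at most $K$ tasks. Powers and errors therefore grow only by constant factors, and a dropped task affects only $O(1)$ of the original tasks. All matching is done by a fixed rule applied to the matrices $\bH$. \hfill$\blacksquare$

\subsection{Theorem~\ref{thm2}: The Transmission Scheme}

Let $\ell=\lceil K/D\rceil$. Partition the users into sets $S_1,\dots,S_\ell$ of size at most $D$, and put $S_{\ell+1}=\dots=S_{2\ell}=\emptyset$. Each user $k$ has a block $V_k$ of $M$ data symbols. For now, all data symbols are independent and uniform on
\[
\cQ=\{a+a'\sqrt{-1}:\ a,a'\in\{0,1,\dots,\lfloor\sqrt P\rfloor\}\}.
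\]
Note that $\log|\cQ|=\log P+O(1)$, and that $|v|^2\le2P$ for $v\in\cQ$.

\underline{Stage 1 -- sending data under jamming:}
This stage has $2\ell$ phases of $M$ slots each. In every slot of phase $i$:

\noindent$\bullet$ each transmitter in $S_i$ sends a new data symbol;

\noindent$\bullet$ every other transmitter sends a new, independent $\mathcal{CN}(0,P)$ jamming symbol.

\noindent Thus the last $\ell$ phases carry only jamming.

After the stage, the slots are grouped. For a quantized matrix $\bG=(g_{kj})$ and a vector $\mathbf d$ of $K$ quantized values, let $\bG^{(i)}$ be obtained from $\bG$ by replacing $g_{jj}$ with $d_j$ for all $j\in S_i$. A \emph{group of kind} $(\bG,\mathbf d)$ consists of one usable slot from each phase, where the slot from phase $i$ has quantized matrix $\bG^{(i)}$.

If $(\bG,\mathbf d)$ has law $\nu\otimes\mu^{\otimes K}$, then each $\bG^{(i)}$ has law $\nu$. Each phase contains $qM\nu(\bF)+o(M)$ usable slots with quantized matrix $\bF$. A fixed rule applied to the matrices $\bH$ can therefore form
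\[
qM\,\nu(\bG)\,\mu^{\otimes K}(\mathbf d)+o(M)
\]
disjoint groups of each kind.

Consider one group, and index its slots by their phases. It contains exactly one data symbol $v_k$ of each user $k$. Define its \emph{public vector}
\begin{equation}
\bb=\bx(1)+\dots+\bx(2\ell).
\end{equation}
The $k$th row of $\bG^{(i)}$ differs from that of $\bG$ only when $k\in S_i$, and then only in the entry that multiplies $v_k$. Hence, for all $k$ at once,
\begin{equation}\label{eq:decode}
\sum_{i=1}^{2\ell}y_k(i)=(\bG\bb)_k+(d_k-g_{kk})v_k+\text{error}.
\end{equation}

\underline{Stage 2 -- resolving the interference:}
Transmitter $j$ knows $b_j$, so each group defines a task $(\bb,\bG)$. These tasks meet the hypotheses of Lemma~\ref{lem:deliver}, and we apply it. We allot
\begin{equation}\label{eq:length}
n_0=\lceil M(2\ell+1+H_{K-1}+\varepsilon)\rceil
\end{equation}
slots to the two stages together. If they do not suffice, which has probability $o(1)$, transmission is stopped.

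Since the fading law has a density, there is an $\eta>0$ such that $|d_k-g_{kk}|>\eta$ with probability at least $1-\varepsilon$ under $\nu\otimes\mu^{\otimes K}$, for all large $P$. If this inequality holds for a group and its task is completed, then \eqref{eq:decode} gives receiver $k$ an estimate $\hat v_k$ with mean square error $\sigma^2=O(1)$. Add to $v_k$ an independent dither, uniform on a unit square centered at the origin. The Gaussian bound on differential entropy then gives
\[
H(v_k\mid\hat v_k)\le\log\pi e(\sigma^2+1/6)=O(1)
\]
for that realization of $\cS$. The expected number of such symbols is at least $(1-2\varepsilon-o(1))M$. As the data symbols are independent,
\begin{equation}\label{eq:rate}
I(V_k;y_k^{n_0}\mid\cS)\ge M\big[(1-2\varepsilon-o(1))\log P-O(1)\big].
\end{equation}
The left side is unchanged if $\cS$ is replaced by the matrices $\bH$.

\subsection{Theorem~\ref{thm2}: Secrecy}

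Fix a set $T$ with $|T|\le t$ and a user $k\notin T$. Let $i$ be the phase with $k\in S_i$, and put $J=\{i,\ell+1,\dots,2\ell\}$. Write $\bH_T$ for the rows of $\bH$ indexed by $T$. The next lemma finds a change of the inputs that moves $v_k$ and no other data symbol, is not seen by the adversary, and preserves $\bb$.

\begin{Lem}\label{lem:shift}
Let $\bH_T$ and $\bE_j$, $j\in J$, be independent and have the fading law. Almost surely there are vectors $\bd_j\in\mathbb C^K$, $j\in J$, such that
\begin{enumerate}
\item $\bd_i$ has entry $1$ at position $k$ and entry $0$ at every other position in $S_i$;
\item $\bH_T\bd_j=0$ and $\bE_j\bd_j=0$ for all $j\in J$;
\item $\sum_{j\in J}\bd_j=0$.
\end{enumerate}
\end{Lem}

\textit{Proof:} Stack $\bH_T$ and $\bE_i$. This matrix has at most $t+N$ rows, and at least $K-D=t+N$ columns outside $S_i$. Almost surely these columns have full row rank. So the entries of $\bd_i$ outside $S_i$ can be chosen to satisfy 1) and 2).

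Let $U=\ker\bH_T$, of dimension $u=K-|T|\ge D+N$, and let $U_j=U\cap\ker\bE_j$. The restriction of $\bE_j$ to any subspace that is independent of it has full rank almost surely. So $\dim U_j=u-N$. For any subspace $U'\subseteq U$ independent of $\bE_j$, we also get $\dim(U'\cap U_j)=\max(\dim U'-N,0)$. Therefore
\[
\dim(U'+U_j)=\min(u,\ \dim U'+u-N).
\]
Since $\ell(u-N)\ge\ell D\ge K\ge u$, it follows that $U_{\ell+1}+\dots+U_{2\ell}=U$. Writing $-\bd_i\in U$ as a sum of vectors $\bd_j\in U_j$ completes the proof. \hfill$\blacksquare$

Let $\Gamma$ be the least value of $\sum_j\|\bd_j\|^2$ among the solutions in Lemma~\ref{lem:shift}. It is finite almost surely, and its law does not depend on $P$. Choose $\Gamma_0$ such that $\Pr(\Gamma>\Gamma_0)\le\varepsilon$ for all pairs $(k,T)$. Let $V_{-k}$ denote the data of all users other than $k$.

\begin{Lem}\label{lem:leak}
Over one block of $n_0$ slots,
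\begin{equation}\label{eq:leak}
I(V_k;O_T\mid V_{-k},\cS)\le M\big[(2\varepsilon+o(1))\log P+O(1)\big].
\end{equation}
\end{Lem}

\textit{Proof:} Give the adversary the public vectors of all groups. The inputs of Stage 2 are functions of these vectors and of $\cS$, so the outputs of Stage 2 can then be discarded. Given $\cS$ and $V_{-k}$, the groups and the ungrouped slots of Stage 1 involve independent data, jamming and noise. Each contains at most one symbol of user $k$. The leakage is thus a sum of one term per symbol, and each term is at most $\log|\cQ|$.

We use this trivial bound for the symbols in ungrouped slots, whose expected number is at most $(\varepsilon+o(1))M$. For each group, evaluate $\Gamma$ at the unquantized matrix $\bH_T(2\ell)$ and the matrices $\bE(j)$, $j\in J$. Call the group \emph{bad} if $\Gamma>\Gamma_0$. The grouping depends only on the matrices $\bH$. So, given all of them, the probability that a group is bad is $\Pr(\Gamma>\Gamma_0\mid\bH_T(2\ell))$. Each slot of phase $2\ell$ belongs to at most one group. Summing over all $M$ slots of that phase shows that the expected number of bad groups is at most $\varepsilon M$. We use the trivial bound for these as well.

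Now fix a group that is not bad, and fix the other users' data. Take the minimizing vectors $\bd_j$, and put $\bd_j=0$ for $j\notin J$. Define
\[
\mathbf e_j=\bH_T(j)\bd_j=\big(\bH_T(j)-\bH_T(2\ell)\big)\bd_j .
\]
For $j>\ell$, the two matrices have the same quantization, so their entries differ by at most $P^{-1/2}$. The same holds for $j=i$, except at the diagonal positions $(m,m)$ with $m\in S_i\cap T$. Since $k\notin T$, those positions multiply zero entries of $\bd_i$. Hence
\begin{equation}\label{eq:err}
\sum_j\|\mathbf e_j\|^2\le K^2\Gamma_0/P .
\end{equation}

Let $\bm\xi$ collect the jamming symbols of the group, and let $\mathbf n_T$ collect the noises of the receivers in $T$. Let $\bd'$ be the part of $(\bd_j)_j$ at the jamming positions, and let $\mathbf e=(\mathbf e_j)_j$. For a fixed value of the eavesdropper's noise, write the adversary's view of the group as
\[
\Psi(v_k,\bm\xi,\mathbf n_T)=\big((\mathbf y_T(j),\mathbf z(j))_j,\ \bb\big).
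\]
By property 1), replacing $(0,\bm\xi-v\bd')$ with $(v,\bm\xi)$ adds $v\bd_j$ to the input of slot $j$. By properties 2) and 3), this changes neither $\mathbf z(j)$ nor $\bb$, and it adds $v\mathbf e_j$ to $\mathbf y_T(j)$. Therefore
\[
\Psi(v,\bm\xi,\mathbf n_T)=\Psi(0,\ \bm\xi-v\bd',\ \mathbf n_T+v\mathbf e).
\]
So the view for $v_k=v$ is the view for $v_k=0$ with the means of the Gaussian vectors $\bm\xi$ and $\mathbf n_T$ shifted. By data processing and \eqref{eq:err}, the relative entropy between the two views, in nats, is at most
\[
|v|^2\Big(\frac{\|\bd'\|^2}{P}+\|\mathbf e\|^2\Big)\le2(1+K^2)\Gamma_0 .
\]
The mutual information between $v_k$ and the view is at most the average relative entropy to any fixed law. It is therefore $O(1)$. Summing over the symbols proves \eqref{eq:leak}. \hfill$\blacksquare$

It remains to remove this residual leakage, which we do with a standard wiretap code \cite{Wyner}. Regard the $n_0$ slots as one use of a memoryless channel with inputs $V_1,\dots,V_K$, and include the channel matrices in the outputs. Choose rates $r_k$ and $r_k'$ with
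\begin{align*}
r_k'&>\max_{T\not\ni k,\ |T|\le t}I(V_k;O_T\mid V_{-k},\cS),\\
r_k+r_k'&<I(V_k;y_k^{n_0}\mid\cS).
\end{align*}
For $B$ uses of this channel, user $k$ has a codebook $\mathcal C_k$ with $2^{Br_k'}$ words for each of its $2^{Br_k}$ messages. All letters are drawn independently and uniformly. The user sends a uniformly chosen word of its message. Averaged over the codebooks, the other users' inputs are i.i.d., so the channel coding theorem gives a vanishing error probability.

For secrecy, the independence of the users gives
\begin{multline}\label{eq:split}
I(W_{T^c};O_T^B\mid W_T,\cS^B,\mathcal C_1,\dots,\mathcal C_K)\\
\le\sum_{k\notin T}I(W_k;O_T^B,V_{-k}^B,\cS^B\mid\mathcal C_k).
\end{multline}
Let $\imath_B$ be the information density between $V_k^B$ and $(O_T^B,V_{-k}^B,\cS^B)$ under i.i.d.\ inputs. Apply Jensen's inequality to the unsent words of the message, as in \cite{HK}. This bounds the $k$th term of \eqref{eq:split} by
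\[
\mathbb E\log\big(1+2^{\imath_B-Br_k'}\big).
\]
Here $\imath_B$ is a sum of $B$ i.i.d.\ integrable terms whose mean is below $r_k'$. By the law of large numbers in $L^1$, the bound is $o(B)$. There are finitely many pairs $(k,T)$, so some fixed codebooks satisfy all the reliability and secrecy constraints together.

By \eqref{eq:length}, \eqref{eq:rate} and \eqref{eq:leak}, letting $M\to\infty$ gives every user the secure rate
\[
\frac{(1-4\varepsilon)\log P-O(1)}{2\ell+1+H_{K-1}+\varepsilon}.
\]
Letting $P\to\infty$ and then $\varepsilon\to0$ proves Theorem~\ref{thm2}. \hfill$\blacksquare$

\begin{remark}
The adversary may learn every public vector exactly, so Stage 2 needs no protection. Secrecy costs only the $2\ell$ slots per group of Stage 1. This is a constant whenever the adversary lacks a constant fraction of the $K$ dimensions.
\end{remark}

\section{Converse Proof}\label{sec:conv}

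The proof extends the chain of degraded receivers in \cite{MAT}. The last term of that chain, which is discarded when there is no secrecy constraint, measures the randomness that the transmitters inject. We keep it and bound it from below.

Let $\Omega$ be the set of all $K+N$ receive antennas. For $\cA\subseteq\Omega$, write $h(\cA\mid W_T)$ for the differential entropy of the $n$ outputs of $\cA$, given $W_T$ and $\cS$. Write $W$ for the set of all messages. Each output has its own unit-variance noise, so this entropy increases with $\cA$. In this section, $O(n)$ denotes a term bounded by $n$ times a constant independent of $P$. The first part of the next lemma is the usual symmetry property of channels with delayed $\CSIT$ (cf.\ \cite{MAT,YKPS}).

\begin{Lem}\label{lem:sym}
For every set $T$ of users:
\begin{enumerate}
\item if $\cA\subseteq\cB\subseteq\Omega$, then $|\cB|\,h(\cA\mid W_T)\ge|\cA|\,h(\cB\mid W_T)$;
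\item if $|\cB|=K$, then $h(\Omega\mid W_T)\le h(\cB\mid W_T)+O(n)$.
\end{enumerate}
\end{Lem}

\textit{Proof:} For 1), expand both entropies over time, and condition each term for $\cA$ on the past outputs of all of $\cB$. This can only decrease the left side. The channel rows at time $\tau$ are i.i.d.\ and independent of the messages, the past and $\bx(\tau)$. So the conditional entropy at time $\tau$ of a subset of $\cB$ depends only on its size. By submodularity it is concave in the size, and it vanishes for the empty set. This gives 1).

For 2), let $\bH_\cB$ be the square channel matrix of $\cB$ in one slot, and let $\mathbf R$ be the matrix of the remaining rows. The remaining outputs equal $\mathbf R\bH_\cB^{-1}$ times the outputs of $\cB$, plus Gaussian noise with covariance $\mathbf I+\mathbf R\bH_\cB^{-1}(\mathbf R\bH_\cB^{-1})^\dagger$. The log-determinant of this covariance has finite expectation. Indeed, $\|\bH_\cB^{-1}\|\le\|\bH_\cB\|^{K-1}/|\det\bH_\cB|$, and $|\det\bH_\cB|$ is the product of the distances from each row to the span of the earlier rows. Each distance is at least the magnitude of a linear form in that row with unit coefficient vector, and such a form has a uniformly bounded density. \hfill$\blacksquare$

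Put $A=h(\Omega\mid W)$, $R=\sum_kR_k$ and $[j]=\{1,\dots,j\}$. By Fano's inequality,
\[
nR_j\le h([j]\mid W_{[j-1]})-h([j]\mid W_{[j]})+o(n).
\]
Divide by $j$ and sum over $j$. By part 1) of Lemma~\ref{lem:sym},
\[
\frac{h([j+1]\mid W_{[j]})}{j+1}\le\frac{h([j]\mid W_{[j]})}{j},
\]
so only the first and last entropies remain. The first is at most $n\log P+O(n)$. By part 2), the last is at least $A-O(n)$. Averaging over all orderings of the users gives
\begin{equation}\label{eq:chain}
\frac{H_K}{K}\,nR+\frac AK\le n\log P+O(n).
\end{equation}

Next, let $|T|=t$, and suppose that $t+N\le K$. Let $\cA$ be the $t+N$ antennas of the adversary, and extend it to a set of $K$ antennas. The secrecy constraint \eqref{eq:sec} and Lemma~\ref{lem:sym} give
\begin{align*}
A\ge h(\cA\mid W)&\ge h(\cA\mid W_T)-o(n)\\
&\ge\frac{t+N}{K}\,h(\Omega\mid W_T)-O(n).
\end{align*}
By Fano's inequality, $h(\Omega\mid W_T)\ge A+n\sum_{k\notin T}R_k-o(n)$. Combining the two bounds and averaging over $T$, we obtain
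\begin{equation}\label{eq:noise}
D\,A\ge(t+N)\Big(1-\frac tK\Big)nR-O(n).
\end{equation}
If $D\ge1$, substitute \eqref{eq:noise} into \eqref{eq:chain} and use $t+N=K-D$. This gives
\[
\frac RK\Big[H_K+\Big(1-\frac tK\Big)\Big(\frac KD-1\Big)\Big]\le\log P+O(1),
\]
which is the claimed bound. If $D=0$, then \eqref{eq:noise} and $t\le K-1$ give $R=O(1)$, so the $\SDoF$ is zero. If $t+N>K$, discard eavesdropper antennas until $t+N=K$. This proves Theorem~\ref{thm3}. \hfill$\blacksquare$

\begin{remark}
The converse never uses the separation of the transmitters. It also holds for a single transmitter with $K$ antennas.
\end{remark}

\section{Conclusions}

We showed that the $K$-user interference channel with delayed $\CSIT$ has $(1+o(1))K/\ln K$ secure degrees of freedom, closing the gap in growth rate left by \cite{STL}. The same first-order rate is achievable against any coalition of receivers and eavesdropper antennas of total size at most $(1-\epsilon)K$. It equals the rate of fully cooperating transmitters with no secrecy constraint.

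Several questions remain. The exact $\SDoF$ for a fixed $K$ is not determined. For $t=o(K)$, our bounds differ by a factor of up to $2+o(1)$ when $K-t-N=O(K/\ln K)$, and the gap in that regime can be larger when $t$ is proportional to $K$. Finally, as in ergodic alignment, the block length of the scheme grows with the power. It would be of interest to reach the same $\SDoF$ with short blocks.

\end{document}
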